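\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[DIV=12]{typearea}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{titlesec}
\usepackage[parfill]{parskip}
\usepackage{hyperref}
\titleformat{\subsection}[runin]{\normalfont\large\bfseries}{\thesubsection}{0.5em}{}
\newtheorem{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newcommand{\Ff}{\mathrm{F}}
\newcommand{\of}{\mathfrak{O}}
\newcommand{\kk}{\mathrm{k}}
\newcommand{\gl}{\mathrm{GL}}
\newcommand{\Ho}{\mathrm{Hom}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Ic}{\mathcal{I}}
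\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ep}{\varepsilon}

\title{Matrix pencils and modular linear periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the $\ell$-modular version of the theorem of Jacquet and Rallis on linear periods. Let $\Ff$ be a non-archimedean local field with residue field $\kk$ of characteristic different from $\ell$, and let $a\le b$. If $\ell$ does not divide $|\gl_a(\kk)|$, an irreducible $\ell$-modular representation of $\gl_{a+b}(\Ff)$ has, up to a scalar, at most one non-zero linear form invariant under $\gl_a(\Ff)\times\gl_b(\Ff)$, and it is self-dual if it has one. We also treat periods twisted by characters. For $a=b$ we obtain a complete answer: multiplicity one holds for all representations and all characters if and only if $\ell$ does not divide $|\gl_a(\kk)|$. The proofs use the representations of the Kronecker quiver.
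\end{abstract}

\section{Introduction}

Throughout, $\Ff$ is a non-archimedean local field of arbitrary characteristic, whose residue field $\kk$ has $q$ elements and characteristic $p$. Representations are smooth and have coefficients in an algebraically closed field $R$ of characteristic $\ell\neq p$. For integers $1\le a\le b$ with sum $n$ we consider the group $G_n=\gl_n(\Ff)$ and its Levi subgroup $H_{a,b}=G_a\times G_b$. A \emph{linear period} of an irreducible representation $\pi$ of $G_n$ is an element of $\Ho_{H_{a,b}}(\pi,1)$, or more generally of $\Ho_{H_{a,b}}(\pi,\chi)$ for a character $\chi$. These forms are the local counterparts of the integrals by which Friedberg and Jacquet represent the standard $L$-function in \cite{FJ}.

If $R=\mathbb C$, the basic result is due to Jacquet and Rallis \cite{JR}. For $\Ff$ of characteristic zero they showed that $\Ho_{H_{a,b}}(\pi,1)$ has dimension at most one, and that it can be non-zero only if $\pi$ is self-dual. The archimedean case was settled by Aizenbud and Gourevitch \cite{AG}. For $a=b$, Chen and Sun \cite{CS} extended the bound to all but finitely many characters, and arbitrary characters have recently been treated in \cite{LLX} and \cite{VGK}.

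For $\ell>0$ the situation depends on the subgroup. In the case of a Galois involution, S\'echerre \cite[Theorem 4.1]{Sec} proved multiplicity one and conjugate self-duality for every $\ell\ne p$, and this result is one of the foundations of the classification of the distinguished cuspidal representations in \cite{KMSII}. On the other hand, S\'echerre and Venketasubramanian \cite{SV} found irreducible representations of $G_n$ with two independent $G_{n-1}$-invariant forms when $q\equiv1\bmod\ell$. Over finite fields, self-duality of cuspidal modular representations with a linear period is proved in \cite[Proposition B.1]{KMS}. To our knowledge, it has remained open for which $\ell$ the theorem of Jacquet and Rallis is true. The classical proof excludes distributions on the nilpotent cone by showing that two degrees of homogeneity are different integers. Over $R$ such a degree is only defined modulo the order of $q$, and the inequality no longer suffices.

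In this paper we prove the modular theorem, and for $a=b$ we determine exactly the primes for which multiplicity one holds for all characters. To state the results, let $e\in\ZZ_{>0}\cup\{\infty\}$ be the order of $q$ in $R^\times$. For $\ell>0$ the condition $e>a$ means that $\ell$ does not divide $|\gl_a(\kk)|$.

\begin{mainthm}\label{T:1}
Assume that $e>a$, and let $\pi$ be an irreducible representation of $G_n$. Then
\[\dim_R\Ho_{H_{a,b}}(\pi,1)\le1,\]
and if this space is non-zero, then $\pi\cong\pi^\lor$.
\end{mainthm}

The hypothesis concerns only the smaller block, so $\ell$ need not be banal for $G_n$, nor even for $H_{a,b}$. For twisted periods we have the following.

\begin{mainthm}\label{T:2}
Assume that
\begin{equation}\label{E:hyp}
e>a\quad\text{and}\quad q^{b-a+m}\neq1\text{ in }R\text{ for all integers }1\le m\le a/2.
\end{equation}
Then $\dim_R\Ho_{H_{a,b}}(\pi,\chi)\le1$ for every irreducible representation $\pi$ of $G_n$ and every character $\chi$ of $H_{a,b}$.
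\end{mainthm}

The second condition in \eqref{E:hyp} follows from the first one if $b\le\lceil 3a/2\rceil$, in particular if $a=b$, and it is empty if $a=1$. Both conditions hold if $e>b$, that is, for all primes banal for $H_{a,b}$ and for $\ell=0$. For equal blocks the hypothesis cannot be weakened.

\begin{mainthm}\label{T:3}
Let $\ell>0$. The following are equivalent.
\begin{enumerate}
\item $\ell$ does not divide $|\gl_a(\kk)|$.
\item $\dim_R\Ho_{H_{a,a}}(\pi,\chi)\le 1$ for all irreducible representations $\pi$ of $G_{2a}$ and all characters $\chi$ of $H_{a,a}$.
\end{enumerate}
If $\ell\neq2$, they are moreover equivalent to
\begin{enumerate}
\item[3.] $\dim_R\Ho_{H_{a,a}}(\pi,1)\le 1$ for all irreducible representations $\pi$ of $G_{2a}$.
\end{enumerate}
\end{mainthm}

For $a<b$ we do not claim that our hypotheses are optimal.

Let us outline the argument. As in \cite{JR}, \cite{AG} and \cite{CS}, the criterion of Gelfand and Kazhdan and a descent reduce the first two theorems to symmetry properties of distributions on pairs of linear maps $X\colon \Ff^a\to \Ff^b$, $Y\colon \Ff^b\to \Ff^a$. Such a pair is a representation of the cyclic quiver with two vertices. A Fourier transform in $Y$ alone reverses one arrow, a device familiar from the work of Lusztig \cite{Lus}, and leads to the Kronecker quiver, that is, to pencils of matrices. Here the modulus character of a stabilizer is governed by the multiplicities of the singular Kronecker blocks. These multiplicities are at most $a$, and this is the reason why the bound on $e$ is linear. The second ingredient is a modular version of Rallis' description of the coinvariants of a Weil representation \cite{Ral}, which we prove in the case at hand. No homogeneity argument is used.

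In Section \ref{S:not} we collect the tools, Section \ref{S:lin} contains the results on pairs of matrices, and in Section \ref{S:per} we prove the three theorems.

\section{Notations}\label{S:not}

We write $\of$ for the ring of integers of $\Ff$ and $\varpi$ for a uniformizer. The absolute value of $\Ff$, viewed as an $R$-valued character, is denoted by $\nu$, and so is its composition with the determinant. Thus $\nu^m=1$ if and only if $q^m=1$ in $R$. We fix a square root of $q$ in $R$. Note that $e>1$ forces $\ell\ne2$.

Let $M_{r,s}$ be the space of $r\times s$ matrices over $\Ff$ and $M_{r,s}^\circ$ the open subset of matrices of maximal rank. The transpose of $X$ is $X^t$. We fix a character $\psi\colon\Ff\to R^\times$ of conductor $\of$ and give $M_{r,s}(\of)$ volume one. All our groups have an open pro-$p$ subgroup, and hence an $R$-valued Haar measure, for which compact open pro-$p$ subgroups have non-zero volume, see \cite[I.2]{Vig}.

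\subsection{Representations}
Irreducible representations of $G_n$ are admissible and satisfy Schur's lemma, and normalized parabolic induction, written $\times$, preserves finite length, see \cite[II]{Vig}. We denote by $\mathbf 1_r$ the trivial character of $G_r$. By the \emph{line} of a cuspidal representation $\rho$ we mean the set of the $\rho\nu^i$, $i\in\ZZ$. We need the following three facts.

\begin{theorem}[{\cite[III.1]{Vig}, \cite[Remarque 2.7, \S5, \S7]{MS}}]\label{T:facts}\leavevmode
\begin{enumerate}
\item If $\ell\neq2$ and $\pi$ is irreducible, then $\pi^\lor$ is isomorphic to $g\mapsto\pi((g^t)^{-1})$.
\item If $\pi,\pi'$ are irreducible and no line meets both of their cuspidal supports, then $\pi\times\pi'$ is irreducible.
\item Attach to $\mathbf 1_r$ the segment $(\nu^{(1-r)/2},\ldots,\nu^{(r-1)/2})$. If the segments of $\mathbf 1_r$ and $\mathbf 1_s$ are not linked, then $\mathbf 1_r\times\mathbf 1_s$ is irreducible.
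\end{enumerate}
\end{theorem}

Here two segments are linked if their concatenation, in one of the two orders, has a subsequence which is a segment longer than both.

\begin{corollary}\label{C:irr}
If $0\le c\le a<e$, then $\mathbf 1_{a-c}\times\mathbf 1_{a+c}$ is irreducible.
\end{corollary}
\begin{proof}
We may assume $c<a$. After a common shift the exponents of the two segments are $[c+1,a]$ and $[1,a+c]$. For the segments to be linked, a translate of the first interval by a multiple of $e$ would have to protrude from the second one without leaving a gap. This needs a non-zero translation of absolute value at most $a$.
\end{proof}

\subsection{Distributions}
For a locally compact totally disconnected space $\Omega$, let $\Sc(\Omega)$ be the space of locally constant, compactly supported functions $\Omega\to R$. A distribution is a linear form on $\Sc(\Omega)$. If a group $\Gamma$ acts on $\Omega$, we say that a distribution $T$ \emph{has character} $\omega$ if
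\[T(\phi\circ\gamma)=\omega(\gamma)T(\phi)\qquad\text{for all }\gamma\in\Gamma,\ \phi\in\Sc(\Omega).\]
For example, the Haar measure of $M_{r,s}$ has character $\nu^{-s}$ under left multiplication by $G_r$. For a closed subgroup $K$ of $\Gamma$ and $k\in K$, let $\Delta_K(k)$ be the module of the automorphism $x\mapsto kxk^{-1}$ of $K$. It is a power of $p$, which we view in $R$, and it equals $1$ if $k$ has finite order.

The next three lemmas are classical over $\mathbb C$, see \cite[\S1.4]{Ber}, \cite[\S6]{BZ} and \cite{GK}. We indicate why they hold over $R$, \emph{cf.} also \cite[\S2.2]{Tri}.

\begin{lemma}\label{L:loc}
Let $\Omega\to\Omega'$ be a continuous $\Gamma$-invariant map of locally compact totally disconnected spaces. If $\Omega$ carries a non-zero distribution with character $\omega$, then so does one of the fibres.
\end{lemma}
\begin{proof}
Suppose that no fibre does, and let $\phi\in\Sc(\Omega)$. On any given fibre, $\phi$ agrees with a sum of functions of the form $\phi'\circ\gamma-\omega(\gamma)\phi'$. The difference has compact support, so the two agree over a compact open neighbourhood of the base point. A finite partition of the image of the support of $\phi$ shows that $\phi$ itself is such a sum.
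\end{proof}

\begin{lemma}\label{L:orbit}
Let $\Gamma$ be a product of general linear groups over $\Ff$, possibly extended by an algebraic involution. Let it act algebraically on the $\Ff$-points $\Omega$ of a variety. If $\Omega$ carries a non-zero distribution with character $\omega$, then there is $x\in\Omega$ whose stabilizer $\Gamma_x$ satisfies $\omega|_{\Gamma_x}=\Delta_{\Gamma_x}$.
\end{lemma}
\begin{proof}
The action is constructive by \cite[\S6.15]{BZ}. Hence the support of the distribution has a non-empty, open and invariant subset with Hausdorff orbit space, by \cite[\S6.8]{BZ}. These statements are purely topological. Lemma \ref{L:loc} now gives a non-zero distribution with character $\omega$ on an orbit $\Gamma/K$. Its composition with the surjection $\Sc(\Gamma)\to\Sc(\Gamma/K)$ given by a left Haar measure of $K$ is a non-zero multiple of $\omega^{-1}(\gamma)\dd\gamma$. Right translation of a test function by $k\in K$ multiplies its value by $\Delta_K(k)$. It also multiplies it by $\omega(k)$, because $\Gamma$ is unimodular.
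\end{proof}

By a theorem of Frobenius, valid over any field (see \cite{TZ}),
\begin{equation}\label{E:frob}
\text{for every }z\in M_{j,j}\text{ there is a symmetric }s\in G_j\text{ with }zs=sz^t.
\end{equation}

\begin{lemma}\label{L:conj}
If $\ell\neq2$, every conjugation invariant distribution on $M_{j,j}$ is invariant under transposition.
\end{lemma}
\begin{proof}
Extend $G_j$ by the transposition, and let $\omega$ be the sign character of this extension. The difference between the distribution and its transpose has character $\omega$. By \eqref{E:frob}, the stabilizer of any $z$ contains the involution $x\mapsto sx^ts^{-1}$, on which $\omega=-1$ and $\Delta=1$. So the difference vanishes by Lemma \ref{L:orbit}.
\end{proof}

\subsection{Pencils}\label{S:pencils}
A \emph{pencil} of dimension $(r,s)$ is a pair $(X,Z)$ of elements of $M_{s,r}$, or in other words a representation of the Kronecker quiver. We often regard it as a matrix in $M_{s,2r}$. An element $(h,g)\in G_r\times G_s$ acts by
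\[(X,Z)\mapsto(gXh^{-1},gZh^{-1}).\]
A pencil with $r=s$ is \emph{regular} if $X+tZ$ is invertible for some $t\in\Ff$, and \emph{singular} otherwise.

Kronecker's classification, see \cite[\S4.3]{Ben} and \cite[\S3.2]{Rin}, says that an indecomposable pencil is either regular, or one of the pencils $P_k$ of dimension $(k,k+1)$, or one of their transposes $I_k$, where $k\ge0$. Write $\hom$ and $\ext$ for the dimensions of $\Ho$ and $\mathrm{Ext}^1$. If $N$ is regular or equal to some $I_l$, then
\begin{equation}\label{E:homs}
\begin{gathered}
\hom(N,P_k)=\ext(P_k,N)=0,\\
\hom(P_i,P_k)=\max(0,k-i+1),\qquad \ext(P_k,P_i)=\max(0,k-i-1).
\end{gathered}
\end{equation}
For $M$ of dimension $(j,j)$ the Euler form gives
\begin{equation}\label{E:euler}
\hom(P_k,M)-\ext(P_k,M)=kj+(k+1)j-2kj=j.
\end{equation}

\section{Distributions on pairs of matrices}\label{S:lin}

Let $\fp_{a,b}=M_{b,a}\times M_{a,b}$. The element $(h,g)\in H_{a,b}$ acts on it by $(X,Y)\mapsto(gXh^{-1},hYg^{-1})$. In this section we study the two involutions
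\[\alpha(X,Y)=(X^t,Y^t)\ \text{ of }\fp_{j,j},\qquad \beta(X,Y)=(Y^t,X^t)\ \text{ of }\fp_{a,b}.\]
For a character $\kappa$ of $\Ff^\times$ we write $[\kappa]$ for the character $(h,g)\mapsto\kappa(\det h/\det g)$ of $H_{j,j}$.

\subsection{Singular pencils}
The following computation is the source of our bounds on $e$.

\begin{lemma}\label{L:key}
Assume $e>j$. Let $M$ be a singular pencil of dimension $(j,j)$ with stabilizer $K\subseteq H_{j,j}$, and suppose that $[\kappa\nu^j]$ restricts to $\Delta_K$. Then
\[M\cong P_k^{\oplus m}\oplus I_l^{\oplus m}\oplus N\quad\text{and}\quad\kappa=\nu^{-m}\]
for some $k,l\ge0$, some $m\ge1$ and some regular $N$. In particular $m(k+l+1)\le j$.
\end{lemma}
\begin{proof}
Let $m_i$ be the multiplicity of $P_i$ in $M$. Since $M$ has dimension $(j,j)$, it has as many summands of type $P$ as of type $I$, and since it is singular, this number is not zero. Take $k$ with $m_k>0$. For $t\in\Ff^\times$ let $u_t\in K$ act by $t$ on one summand $P_k$ and trivially on a complement. Then
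\[[\kappa\nu^j](u_t)=(\kappa\nu^j)(t)^{-1}.\]
The group $K$ is the open set of units of $\mathrm{End}(M)$, so $\Delta_K(u_t)=\nu(t)^{\hom(M,P_k)-\hom(P_k,M)}$. By \eqref{E:homs} and \eqref{E:euler},
\begin{align*}
\hom(P_k,M)-\hom(M,P_k)&=j+\sum_{i<k}m_i(k-i-1)-\sum_{i\le k}m_i(k-i+1)\\
&=j-m_k-2\sum_{i<k}m_i.
\end{align*}
Therefore $\kappa^{-1}=\nu^{m_k+2\sum_{i<k}m_i}$ whenever $m_k>0$. For the smallest such $k$ this reads $\kappa=\nu^{-m_k}$. If there were a next index $k'$ with $m_{k'}>0$, we would get $\nu^{m_k+m_{k'}}=1$, which is impossible because $m_k+m_{k'}\le j<e$. Hence only one $P_k$ occurs.

Transposition of pencils exchanges $P_l$ and $I_l$. It intertwines the action of $(h,g)$ with that of $((g^t)^{-1},(h^t)^{-1})$, and this automorphism fixes $[\kappa\nu^j]$. So the transpose of $M$ satisfies the same hypothesis, and only one $I_l$ occurs in $M$.
\end{proof}

\subsection{The partial Fourier transform}
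For $\Phi\in\Sc(\fp_{a,b})$ we define a function on pencils of dimension $(a,b)$ by
\[\widehat\Phi(X,Z)=\int_{M_{a,b}}\Phi(X,Y)\psi(\tr YZ)\dd Y.\]
This is an isomorphism $\Sc(\fp_{a,b})\to\Sc(M_{b,2a})$, and we transport distributions by $\widehat T(\widehat\Phi)=T(\Phi)$. A change of variables in $Y$ shows that
\begin{equation}\label{E:char}
T\text{ has character }\omega\iff\widehat T\text{ has character }(h,g)\mapsto\omega(h,g)\nu(h)^b\nu(g)^{-a}.
\end{equation}
If $a=b$, the involution $\alpha$ corresponds to the transposition $(X,Z)\mapsto(X^t,Z^t)$ of pencils. By Fourier inversion, $\beta$ corresponds to a symplectic Fourier transform. Namely $\widehat{\Phi\circ\beta}=\Fc\widehat\Phi$, where
\[\Fc\phi(X,Z)=\iint\phi(X',Z')\,\psi\big(\tr(X'^tZ-X^tZ')\big)\dd X'\dd Z'.\]

\begin{prop}\label{P:alpha}
Assume $e>j\ge1$, and let $\kappa$ be any character of $\Ff^\times$. Every distribution $T$ on $\fp_{j,j}$ with character $[\kappa]$ is invariant under $\alpha$.
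\end{prop}
\begin{proof}
The map $(X,Y)\mapsto(Y,X)$ commutes with $\alpha$ and replaces $\kappa$ by $\kappa^{-1}$. We cannot have both $\kappa=\nu^{-m}$ and $\kappa^{-1}=\nu^{-m'}$ with $1\le m,m'\le j/2$, since $m+m'<e$. So we may assume that
\begin{equation}\label{E:wlog}
\kappa\neq\nu^{-m}\quad\text{for }1\le m\le j/2.
\end{equation}
Let $\Gamma$ be the extension of $H_{j,j}$ by the transposition of pencils. Let $\omega$ be the character of $\Gamma$ which extends $[\kappa\nu^j]$ and is $-1$ on the transposition. By \eqref{E:char}, the difference between $\widehat T$ and its transpose has character $\omega$. If it is not zero, Lemma \ref{L:orbit} provides a pencil $M$ with $\omega=\Delta$ on its stabilizer, and then the same holds for every pencil isomorphic to $M$.

If $M$ is singular, then Lemma \ref{L:key} and \eqref{E:wlog} give $m>j/2$, and so $k=l=0$. Thus in all cases $M$ is the direct sum of a square zero pencil and a regular pencil. A regular pencil is isomorphic to one of the form $(1-tz,z)$, and hence to $(s-tzs,zs)$ with $s$ as in \eqref{E:frob}. Both of these matrices are symmetric. We may therefore take $M$ to be fixed by the transposition. On this involution $\omega=-1$ and $\Delta=1$, which is a contradiction as $\ell\neq2$.
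\end{proof}

\subsection{Coinvariants}
For $1\le r\le 2a$ and $s\in\ZZ$, let $\Ic(r,s)$ be the space of locally constant functions $f$ on $M_{r,2a}^\circ$ such that $f(gM)=\nu(g)^{-s}f(M)$ for $g\in G_r$. Under right translation it is a degenerate principal series of $G_{2a}$. The space $M_{r,2a}^\circ$ is a locally trivial principal $G_r$-bundle over a Grassmannian. Hence the map
\[J_{r,s}\colon\Sc(M_{r,2a}^\circ)\to\Ic(r,s),\qquad J_{r,s}\phi(M)=\int_{G_r}\phi(gM)\nu(g)^s\dd^\times g\]
is surjective, and every distribution on $M_{r,2a}^\circ$ with character $\nu^{-s}$ under $G_r$ factors through it. We also have the $G_{2a}$-equivariant map
\[J\colon\Sc(M_{b,2a})\to\Ic(a,b),\qquad J\phi(M)=\int_{M_{b,a}}\phi(xM)\dd x.\]
The next statement is a modular analogue, for general linear groups, of Rallis' theorem on coinvariants \cite{Ral}.

\begin{prop}\label{P:rallis}
Assume $e>a$ and $b\ge a\ge1$. Then $J$ is surjective, and every distribution $T$ on $M_{b,2a}$ with character $\nu^{-a}$ under $G_b$ factors through $J$.
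\end{prop}
\begin{proof}
The stabilizer in $G_b$ of a matrix of rank $r<b$ is conjugate to the group of matrices $\left(\begin{smallmatrix}1_r&*\\0&g'\end{smallmatrix}\right)$, on which $\Delta=\nu(g')^{-r}$. As $|r-a|\le a<e$, Lemma \ref{L:orbit} shows that
\begin{equation}\label{E:rank}
\text{for }r\ne a,b,\text{ the rank }r\text{ locus has no non-zero distribution with character }\nu^{-a}.
\end{equation}

We first show that $T$ is supported in rank at most $a$. By \eqref{E:rank} we only have to prove that, if $c=b-a$ satisfies $1\le c\le a$, then $T$ vanishes on $M_{b,2a}^\circ$. The restriction of $T$ to this open set defines a linear form on
\[\Ic(b,a)\cong\nu^{-b/2}(\mathbf 1_{a-c}\times\mathbf 1_{a+c}).\]
This representation is irreducible by Corollary \ref{C:irr}, and the common kernel of the linear forms obtained from all possible $T$ is a subrepresentation. So it is enough to find $\phi\in\Sc(M_{b,2a}^\circ)$ such that $J_{b,a}\phi\neq0$ and $T(\phi)=0$ for all $T$.

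Write a matrix in $M_{b,2a}$ as $\left(\begin{smallmatrix}m_1&m_2\\m_3&m_4\end{smallmatrix}\right)$ with $m_1,m_2\in M_{a,a}$. On the open set where $m_1$ is invertible we use the coordinates
\[m_1,\quad m_2,\quad y=m_3m_1^{-1}\in M_{c,a},\quad S=m_4-ym_2\in M_{c,a}.\]
Let $\phi_1(m_1,m_2)$ be the characteristic function of $(1+\varpi M_{a,a}(\of))\times M_{a,a}(\of)$. The lower unipotent block matrices in $G_b$ translate $y$ and fix the other coordinates. Therefore
\[T\big(\phi_1(m_1,m_2)\phi_2(y)\phi_3(S)\big)=\eta(\phi_3)\int\phi_2(y)\dd y\]
for a distribution $\eta$ on $M_{c,a}$. The element $\diag(1_a,g')$ multiplies $y$ and $S$ by $g'$. Since $T$ and $\mathrm{d}y$ both have character $\nu^{-a}$, the distribution $\eta$ is $G_c$-invariant.

For a subspace $E\subseteq\kk^c$, let $\phi_E$ be the characteristic function of the set of $S\in M_{c,a}(\of)$ whose columns reduce into $E$. The functions $\phi_E$ are $G_c$-translates of each other. Let $\phi_3$ be the characteristic function of the set of $S\in M_{c,a}(\of)$ whose reduction has rank $c$. If $\mu$ is the M\"obius function of the lattice of subspaces, then
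\[\phi_3=\sum_E\mu(E,\kk^c)\phi_E\qquad\text{and}\qquad\sum_E\mu(E,\kk^c)=0,\]
so that $\eta(\phi_3)=0$. Take for $\phi_2$ the characteristic function of $M_{c,a}(\of)$. Then $\phi=\phi_1\phi_2\phi_3$ is supported in rank $b$ and is killed by every $T$. On the other hand, $J_{b,a}\phi(1_b,0)$ is the volume of the set of $g\in\gl_b(\of)$ whose upper left $a\times a$ block is congruent to $1_a$. This is $q^{2ac}|\gl_c(\kk)|$ times the volume of $1+\varpi M_{b,b}(\of)$, and it is non-zero because $c\le a<e$. The claim on the support follows.

Let $\Sigma\subseteq M_{b,2a}$ be the rank $a$ locus. It maps to the Grassmannian of $a$-planes in $\Ff^{2a}$ by taking row spaces. Over a standard chart $U$, with section $z\mapsto M_z\in M_{a,2a}^\circ$, it is identified with $M_{b,a}^\circ\times U$ by $(x,z)\mapsto xM_z$. On the homogeneous space $M_{b,a}^\circ$, the distributions with character $\nu^{-a}$ are the multiples of $\mathrm{d}x$. A partition of the Grassmannian now shows that $J$ is surjective, and that $T$ agrees on $\Sigma$ with $\xi\circ J$ for some linear form $\xi$ on $\Ic(a,b)$. Then $T-\xi\circ J$ has character $\nu^{-a}$ and is supported in rank less than $a$. By \eqref{E:rank} it is zero.
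\end{proof}

\subsection{The second involution}
We can now treat $\beta$.

\begin{prop}\label{P:beta}
Let $1\le a\le b$ and assume \eqref{E:hyp}. Then every $H_{a,b}$-invariant distribution on $\fp_{a,b}$ is invariant under $\beta$.
\end{prop}
\begin{proof}
Let $\mathcal D$ be the space of distributions on $M_{b,2a}$ with character $\nu(h)^b\nu(g)^{-a}$. By \eqref{E:char} it corresponds to the invariant distributions on $\fp_{a,b}$. It is stable under $\Fc$, because $\beta$ normalizes the action of $H_{a,b}$, and we have to show that $\Fc$ acts trivially on it. By Proposition \ref{P:rallis}, every $T\in\mathcal D$ is uniquely of the form $\xi_T\circ J$, and
\begin{equation}\label{E:xi}
\xi_T(f\circ h)=\nu(h)^b\xi_T(f),\qquad\text{where }(f\circ h)(X,Z)=f(Xh^{-1},Zh^{-1}).
\end{equation}
Fix $T\in\mathcal D$ and put $D=T-T\circ\Fc$. We regard the elements of $M_{a,2a}^\circ$ as pencils of dimension $(a,a)$.

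We claim that $\xi_D$ kills all $f\in\Ic(a,b)$ supported on regular pencils. Consider first the $f$ supported on the set $U_0$ where $X$ is invertible. They are identified with $\Sc(M_{a,a})$ through $z\mapsto f(1,z)$. Since $(f\circ h)(1,z)=\nu(h)^bf(1,hzh^{-1})$, formula \eqref{E:xi} says that $\xi_T$ restricts to a conjugation invariant distribution on $M_{a,a}$. By Lemma \ref{L:conj}, this restriction is invariant under $z\mapsto z^t$.

The pairing which defines $\Fc$ is the sum over the $b$ rows of the standard symplectic form of $\Ff^{2a}$. The value $J\phi(M)$ is the integral of $\phi$ over the matrices whose rows lie in the row space $L$ of $M$. By Fourier inversion, $J(\Fc\phi)(M)$ is thus a non-zero multiple of $J\phi(M')$, where $M'$ has row space $L^\perp$. The row spaces of $(1,z)$ and $(1,z^t)$ are orthogonal to each other, and for them the precise formula is
\[J(\Fc\phi)(1,z)=\int\Fc\phi(x,xz)\dd x=\int\phi(x,xz^t)\dd x=J\phi(1,z^t).\]
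In particular, the involution $L\mapsto L^\perp$ preserves the chart defined by $U_0$, and therefore also its complement. So if $f=J\phi$ is supported on $U_0$, then so is $J(\Fc\phi)$, and
\[\xi_D(f)=\xi_T(J\phi)-\xi_T(J\Fc\phi)=0.\]
For $t\in\Ff$, the substitution $(X,Z)\mapsto(X+tZ,Z)$ commutes with $H_{a,b}$, with $J$ and with $\Fc$. Applying the above to the translates of $T$, we find that $\xi_D$ kills the functions supported on the set where $X+tZ$ is invertible. These sets cover the regular pencils, and the claim follows.

Consequently $\xi_D\circ J_{a,b}$ is a distribution on the set of singular pencils in $M_{a,2a}^\circ$. Its character under $H_{a,a}$ is $[\nu^b]=[\nu^{b-a}\nu^a]$. If it is not zero, Lemmas \ref{L:orbit} and \ref{L:key} give a pencil $P_k^{\oplus m}\oplus I_l^{\oplus m}\oplus N$ in $M_{a,2a}^\circ$ with $m\ge1$ and $\nu^{b-a+m}=1$. A matrix of rank $a$ has no summand $P_0$, so $k\ge1$ and $2m\le a$. This contradicts \eqref{E:hyp}. Hence $D=0$.
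\end{proof}

\begin{corollary}\label{C:swap}
If $e>j$, every $H_{j,j}$-invariant distribution on $\fp_{j,j}$ is invariant under $(X,Y)\mapsto(Y,X)$.
\end{corollary}
\begin{proof}
This map is $\alpha\circ\beta$, so Propositions \ref{P:alpha} and \ref{P:beta} apply.
\end{proof}

\section{Linear periods}\label{S:per}

In this section $G=G_n$ and $H=H_{a,b}$, and $\chi=(\chi_1\circ\det)\otimes(\chi_2\circ\det)$ is a character of $H$. A distribution $T$ on $G$ is called \emph{$\chi$-spherical} if, for all $\phi\in\Sc(G)$ and $h,h'\in H$, it takes the value $\chi(hh')T(\phi)$ on the function $g\mapsto\phi(h^{-1}gh'^{-1})$.

\subsection{Descent}
As in \cite{JR} we use the inversion for the trivial character, and as in \cite{CS} the transposition for general characters.

\begin{theorem}\label{T:dist}\leavevmode
\begin{enumerate}
\item If $e>a$, every bi-$H$-invariant distribution on $G$ is invariant under $g\mapsto g^{-1}$.
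\item If \eqref{E:hyp} holds, every $\chi$-spherical distribution on $G$ is invariant under $g\mapsto g^t$.
\end{enumerate}
\end{theorem}

The proof is a Harish-Chandra descent. We carry it out in coordinates, so that it is valid for every $\Ff$ and $R$. Let $\ep=\diag(1_a,0_b)$, and for $g\in G$ put
\[\ep_g=g^{-1}\ep g,\qquad y_g=(\ep-\ep_g)^2=1-(\ep+\ep_g-1)^2.\]
The matrix $y_g$ commutes with $\ep$ and $\ep_g$. For $h,h'\in H$ we have
\[y_{hgh'}=h'^{-1}y_gh',\qquad y_{g^{-1}}=gy_gg^{-1},\qquad y_{g^t}=(y_{g^{-1}})^t.\]
So the set $G^f$ of those $g$ for which $y_g$ has a given characteristic polynomial $f$ is stable under $H\times H$, inversion and transposition. In terms of the blocks $g_{11},g_{12},g_{21},g_{22}$ of $g$,
\begin{equation}\label{E:blocks}
g(\ep+\ep_g-1)=\begin{pmatrix}g_{11}&0\\0&-g_{22}\end{pmatrix},\qquad
g(\ep-\ep_g)=\begin{pmatrix}0&-g_{12}\\g_{21}&0\end{pmatrix}.
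\end{equation}
For a pair $x=(X,Y)$, of any size, we set
\[u(x)=\begin{pmatrix}1&Y\\X&1\end{pmatrix},\qquad D(x)=u(x)u(-x)=\diag(1-YX,1-XY),\qquad w_j=\begin{pmatrix}0&1_j\\1_j&0\end{pmatrix}.\]
If $D(x)$ is invertible, direct multiplication gives
\begin{equation}\label{E:u}
y_{u(x)}=1-D(x)^{-1},\qquad u(x)^t=u(\beta x),\qquad u(x)^{-1}=D(x)^{-1}u(-x).
\end{equation}
If moreover $x\in\fp_{j,j}$ and $v(x)=w_ju(x)$, then
\begin{equation}\label{E:v}
y_{v(x)}=D(x)^{-1},\qquad v(x)^t=v(\alpha x),\qquad v(x)^{-1}=D(x)^{-1}v(-Y,-X).
\end{equation}

For $0\le j\le a$, let $V_1\subseteq\Ff^a\oplus\Ff^b$ be spanned by the first $j$ basis vectors of each summand, and let $V_0$ be spanned by the remaining ones. This embeds $G_{2j}\times G_{n-2j}$ in $G$, and its intersection with $H$ is $K=H_{j,j}\times H_{a-j,b-j}$. Put $w=(w_j,1)$ and
\[s(x)=(v(x_1),u(x_0))\qquad\text{for }x=(x_1,x_0)\in\fp_{j,j}\times\fp_{a-j,b-j}.\]
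Then $s(kx)=(wkw)s(x)k^{-1}$ for $k\in K$.

\begin{lemma}\label{L:slice}
Suppose that $G^f$ is not empty. Then $f=(t-1)^{2j}f_0$ with $f_0(1)\ne0$ and $0\le j\le a$. Let $\fs$ be the closed set of those $x=(x_1,x_0)$ for which $D(x_1)$ is unipotent, $D(x_0)$ is invertible and $1-D(x_0)^{-1}$ has characteristic polynomial $f_0$. Then
\[\Pi\colon H\times\fs\times H\to G^f,\qquad(h,x,h')\mapsto hs(x)h'\]
is a locally trivial principal $K$-bundle for the action $k(h,x,h')=(h(wkw)^{-1},kx,kh')$.
\end{lemma}
\begin{proof}
The set $\fs$ is closed, since it is defined by prescribing the characteristic polynomials of $D(x_1)$ and $D(x_0)$. For $g\in G^f$ let $\Ff^n=W_1\oplus W_0$ be the Fitting decomposition for which $y_g-1$ is nilpotent on $W_1$ and invertible on $W_0$. Both summands are stable under $\ep$ and $\ep_g$. On $W_0$ the map $\ep+\ep_g-1$ is invertible and conjugates $\ep$ into $\ep_g$. So $\ep$ and $\ep_g$ have the same rank on $W_0$, and hence also the same rank $j$ on $W_1$. On $W_1$ the map $\ep-\ep_g$ is invertible and conjugates $\ep$ into $1-\ep_g$. Therefore $\dim W_1=2j$.

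It follows that $(W_1,W_0)$ and $(gW_1,gW_0)$ both lie in the $H$-orbit $H/K$ of the decomposition $(V_1,V_0)$. They depend continuously on $g\in G^f$, as the projectors are fixed polynomials in $y_g$ and $y_{g^{-1}}$. The map $H\to H/K$ has local sections. So we can write $g=h(g_1,g_0)h'$, locally in a continuous way, where $y_{g_1}$ is unipotent and $y_{g_0}$ has characteristic polynomial $f_0$. By \eqref{E:blocks}, the off-diagonal blocks of $g_1$ and the diagonal blocks of $g_0$ are invertible. Hence $(g_1,g_0)=ks(x)$ for unique $k\in K$ and $x$, which depend continuously on $(g_1,g_0)$, and $x\in\fs$ by \eqref{E:u} and \eqref{E:v}. Thus $\Pi$ is surjective and has local sections.

Finally, if $hs(x)h'=s(x')$ with $x,x'\in\fs$, then $y_{s(x')}=h'^{-1}y_{s(x)}h'$. So $h'$ preserves $V_1$ and $V_0$, that is, $h'\in K$. Then $h\in K$ as well, and the uniqueness just noted shows that the fibres of $\Pi$ are the $K$-orbits.
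\end{proof}

\begin{proof}[Proof of Theorem \ref{T:dist}]
Let $\iota$ be the inversion in case (1), where $\chi=1$, and the transposition in case (2). Suppose that the assertion fails. Then there is a non-zero $\chi$-spherical distribution $T$ with $T\circ\iota=-T$. By Lemma \ref{L:loc}, applied to the extension of $H\times H$ by $\iota$, we may assume that $T$ is a distribution on some $G^f$.

Let $\Pi_!\colon\Sc(H\times\fs\times H)\to\Sc(G^f)$ be the surjection given by integration over $K$. By the uniqueness of Haar measures,
\[T\circ\Pi_!=\chi(h)\mathrm{d}h\otimes\xi\otimes\chi(h')\mathrm{d}h'\]
for a distribution $\xi$ on $\fs$, which we view as a distribution on $\fp_{j,j}\times\fp_{a-j,b-j}$. The left-hand side is $K$-invariant, so $\xi$ has character $k\mapsto\chi(k)\chi(wkw)^{-1}$. This character is $[\chi_1\chi_2^{-1}]$ on $H_{j,j}$ and is trivial on $H_{a-j,b-j}$.

By \eqref{E:u} and \eqref{E:v} we have $\iota(s(x))=d(x)s(x^*)$ with $d(x)\in H$, where
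\begin{align*}
x^*&=((-Y_1,-X_1),-x_0),& d(x)&=(D(x_1),D(x_0))^{-1}&&\text{in case (1)},\\
x^*&=(\alpha x_1,\beta x_0),& d(x)&=1&&\text{in case (2)}.
\end{align*}
We check that $\xi$ is invariant under $x\mapsto x^*$ one variable at a time, fixing a test function in the other variable. A factor which is a point needs no argument. In case (1) we use Corollary \ref{C:swap} and the fact that $-1$ acts on each factor through an element of $K$. In case (2) we use Proposition \ref{P:alpha} for $x_1$ and Proposition \ref{P:beta} for $x_0$. The latter applies because \eqref{E:hyp} for $(a,b)$ implies \eqref{E:hyp} for $(a-j,b-j)$.

Hence $T\circ\Pi_!$ is invariant under the homeomorphism
\[\tilde\iota(h,x,h')=(\iota(h')d(x),x^*,\iota(h)).\]
We have $\Pi\circ\tilde\iota=\iota\circ\Pi$. Comparing last coordinates, we see that $\tilde\iota$ intertwines the action of $k\in K$ with that of $\iota(wkw)^{-1}$. This involution of $K$ preserves the Haar measure, so $\Pi_!(\Phi\circ\tilde\iota)=(\Pi_!\Phi)\circ\iota$. We conclude that $T\circ\iota=T$. Since $\ell\ne2$, this gives $T=0$, a contradiction.
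\end{proof}

\begin{rem}
The twist $[\chi_1\chi_2^{-1}]$ occurs only on the factor where the transposition acts through $\alpha$. The twisted distribution exhibited in the introduction of \cite{CS} fails to be invariant under $\beta$, but it is invariant under $\alpha$, and so it is no obstruction here.
\end{rem}

\subsection{Multiplicity one}
We now apply the argument of Gelfand and Kazhdan \cite{GK}, \emph{cf.} \cite[\S4]{Sec} for modular coefficients.

\begin{proof}[Proof of Theorems \ref{T:1} and \ref{T:2}]
Let $\iota$ be the inversion for Theorem \ref{T:1}, where $\chi=1$, and the transposition for Theorem \ref{T:2}. Suppose that $\Ho_H(\pi,\chi)\neq0$. By Theorem \ref{T:facts}(1) we can fix a non-zero $\mu\in\Ho_H(\pi^\lor,\chi^{-1})$. Let $\lambda\in\Ho_H(\pi,\chi)$ be non-zero, and write $\check\phi(g)=\phi(g^{-1})$ and $\phi^\iota=\phi\circ\iota$. As $\pi$ is admissible, we can define maps $A_\mu\colon\Sc(G)\to\pi$ and $B_\lambda\colon\Sc(G)\to\pi^\lor$ by
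\[\langle A_\mu\phi,v^\lor\rangle=\mu(\pi^\lor(\check\phi)v^\lor),\qquad\langle v,B_\lambda\phi\rangle=\lambda(\pi(\check\phi)v).\]
They are non-zero and equivariant for left translation, hence surjective. The distribution $\Theta=\lambda\circ A_\mu$ is $\chi$-spherical, so it is $\iota$-invariant by Theorem \ref{T:dist}. Therefore
\[\langle A_\mu\phi_2,B_\lambda\check\phi_1\rangle=\Theta(\phi_1*\phi_2)=\Theta(\phi_2^\iota*\phi_1^\iota)=\langle A_\mu\phi_1^\iota,B_\lambda\check\phi_2^\iota\rangle.\]
Letting $\phi_1$ vary, we find that $A_\mu\phi=0$ if and only if $B_\lambda\check\phi^\iota=0$. Thus the kernel of $B_\lambda$ does not depend on $\lambda$. By Schur's lemma $B_\lambda$, and with it $\lambda$, is unique up to a scalar. If $\iota$ is the inversion, then $A_\mu$ and $B_\lambda$ have the same kernel, and hence $\pi\cong\pi^\lor$.
\end{proof}

For $a=1$ we obtain the following complement to \cite{SV}, where it is shown that the bound can fail if $q=1$ in $R$.

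\begin{corollary}
Let $n\ge2$ and $q\ne1$ in $R$. Then $\dim_R\Ho_{G_{n-1}}(\pi,\chi)\le1$ for every irreducible representation $\pi$ of $G_n$ and every character $\chi$ of $G_{n-1}$.
\end{corollary}
\begin{proof}
The group $H_{1,n-1}$ is the direct product of $G_{n-1}$ and the centre of $G_n$. Extend $\chi$ by the central character of $\pi$ and apply Theorem \ref{T:2}.
\end{proof}

\subsection{Failure of multiplicity one}
It remains to construct the examples for Theorem \ref{T:3}. Assume $\ell>0$. For an unramified character $\mu$ of $\Ff^\times$ and a representation $\pi$ of $G_{2r}$ we put
\[\chi_\mu=(\mu\circ\det)\otimes(\mu^{-1}\circ\det),\qquad d_\mu(\pi)=\dim_R\Ho_{H_{r,r}}(\pi,\chi_\mu).\]

\begin{lemma}\label{L:grass}
If $\ell\ne2$, there is an irreducible representation $\pi_0$ of $G_{2e}$ with $d_1(\pi_0)\ge2$.
\end{lemma}
\begin{proof}
Let $C$ be the space of locally constant functions on the Grassmannian of $e$-planes in $\Ff^{2e}$. The modulus character $\nu^e\otimes\nu^{-e}$ of the corresponding parabolic subgroup is trivial, so $C$ has a non-zero $G_{2e}$-invariant linear form. It gives the same non-zero volume to all orbits of the pro-$p$ group $1+\varpi M_{2e,2e}(\of)$. The number of these orbits is
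\[(q^e+1)\prod_{i=1}^{e-1}\frac{q^{e+i}-1}{q^i-1},\]
which equals $2$ in $R$. So the kernel of the form contains no non-zero constant function. This kernel is non-zero and has finite length. Let $\pi_0$ be an irreducible subrepresentation of it.

The group $H_{e,e}$ fixes two complementary planes $A$ and $B$. The evaluations at $A$ and at $B$ are invariant forms on $\pi_0$, and they are non-zero by transitivity. Suppose that $f(B)=tf(A)$ for some $t\in R^\times$ and all $f\in\pi_0$. Then $f(U')=tf(U)$ for all complementary planes $U,U'$. Any two planes have a common complement, so every $f\in\pi_0$ is constant. This is a contradiction.
\end{proof}

\begin{lemma}\label{L:gl2}
Let $\eta$ and $\mu$ be unramified characters of $\Ff^\times$.
\begin{enumerate}
\item If $\mu\ne(\eta\nu^{1/2})^{\pm1}$, then $d_\mu(\eta\times\eta^{-1})\ge1$.
\item If $\ell=2$, then $d_\eta(\eta\times\eta^{-1})\ge2$.
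\end{enumerate}
\end{lemma}
\begin{proof}
For $f\in\eta\times\eta^{-1}$ and $x\in\Ff^\times$ put $F_f(x)=f\left(\begin{smallmatrix}x&0\\x&1\end{smallmatrix}\right)$. This function equals $(\eta\nu^{1/2})(x)f(1)$ near $0$, and it is a multiple of $(\eta\nu^{1/2})^{-1}(x)$ near $\infty$. Every element of $\Sc(\Ff^\times)$ arises in this way. Consider
\[\lambda(f)=\sum_{i\in\ZZ}\int_{\varpi^i\of^\times}F_f(x)\mu^{-1}(x)\dd^\times x.\]
In case (1) the two tails are geometric series with ratio different from $1$, and we sum them by the usual formula. In case (2) we take $\mu=\eta$. Then the tails vanish term by term, because $\of^\times$ has volume zero. In both cases $\lambda$ is $\chi_\mu$-equivariant, and it is non-zero on some $f$ with $f(1)=0$. In case (2) we have $\nu^{1/2}=1$, so $f\mapsto f(1)$ is a second $\chi_\eta$-equivariant form, and it is independent of $\lambda$.
\end{proof}

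\begin{lemma}\label{L:her}
For representations $\pi$ of $G_{2r}$ and $\pi'$ of $G_{2s}$ we have $d_\mu(\pi\times\pi')\ge d_\mu(\pi)d_\mu(\pi')$.
\end{lemma}
\begin{proof}
Realize the induction from a parabolic subgroup $P$ of type $(2r,2s)$ whose intersection with $H=H_{r+s,r+s}$ is a product of two parabolic subgroups of type $(r,s)$. The $H$-orbit of the base point of $P\backslash G_{2r+2s}$ is closed, and the modulus characters satisfy $\delta_P^{1/2}=\delta_{P\cap H}$ on $P\cap H$. For $\Lambda\in\Ho_{H_{r,r}}(\pi,\chi_\mu)\otimes\Ho_{H_{s,s}}(\pi',\chi_\mu)$ we therefore get a $\chi_\mu$-equivariant form
\[f\mapsto\int_{(P\cap H)\backslash H}\chi_\mu(h)^{-1}\Lambda(f(h))\dd h.\]
Suppose that $\Lambda(v)\neq0$, and let $K'\subseteq H$ be a sufficiently small compact open pro-$p$ subgroup. As the orbit is closed, there is an $f$ whose restriction to $H$ is supported on $(P\cap H)K'$ and equals $v$ on $K'$. The integral of this $f$ is not zero. So the construction is injective in $\Lambda$.
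\end{proof}

\begin{proof}[Proof of Theorem \ref{T:3}]
By Theorem \ref{T:2}, (1) implies (2), and clearly (2) implies (3). Assume that (1) fails, so that $e\le a$. If $\ell\ne2$, let $\mu=1$ and let $\pi_0$ be as in Lemma \ref{L:grass}. If $\ell=2$, then $e=1$. In this case we choose an unramified $\mu$ with $\mu^2\neq1$ and put $\pi_0=\mu\times\mu^{-1}$. By Theorem \ref{T:facts}(2) and Lemma \ref{L:gl2}(2), in both cases $\pi_0$ is an irreducible representation of $G_{2e}$ with $d_\mu(\pi_0)\ge2$.

Lines are finite and $R^\times$ is infinite. So there are unramified characters $\eta_1,\ldots,\eta_{a-e}$ with $\mu\ne(\eta_i\nu^{1/2})^{\pm1}$, such that the lines of the $\eta_i^{\pm1}$ are pairwise distinct and avoid the cuspidal support of $\pi_0$. The representation
\[\pi=(\eta_1\times\eta_1^{-1})\times\cdots\times(\eta_{a-e}\times\eta_{a-e}^{-1})\times\pi_0\]
of $G_{2a}$ is irreducible by Theorem \ref{T:facts}(2), and $d_\mu(\pi)\ge2$ by Lemmas \ref{L:gl2}(1) and \ref{L:her}. Hence (2) fails, and so does (3) if $\ell\ne2$.
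\end{proof}

\begin{thebibliography}{99}
\bibitem{AG} A.~Aizenbud and D.~Gourevitch. Generalized Harish-Chandra descent, Gelfand pairs, and an Archimedean analog of Jacquet--Rallis's theorem. With an appendix by the authors and E.~Sayag. \emph{Duke Math. J.} 149, 2009.
\bibitem{Ben} D.~J.~Benson. \emph{Representations and cohomology I}. Cambridge University Press, 1991.
\bibitem{Ber} J.~Bernstein. $P$-invariant distributions on $\gl(N)$ and the classification of unitary representations of $\gl(N)$ (non-Archimedean case). In \emph{Lie group representations II}, Lecture Notes in Math. 1041. Springer, 1984.
\bibitem{BZ} J.~Bernstein and A.~Zelevinsky. Representations of the group $\gl(n,F)$, where $F$ is a non-Archimedean local field. \emph{Russian Math. Surveys} 31, 1976.
\bibitem{CS} F.~Chen and B.~Sun. Uniqueness of twisted linear periods and twisted Shalika periods. \emph{Sci. China Math.} 63, 2020. arXiv:1703.06238.
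\bibitem{FJ} S.~Friedberg and H.~Jacquet. Linear periods. \emph{J. Reine Angew. Math.} 443, 1993.
\bibitem{GK} I.~M.~Gelfand and D.~Kazhdan. Representations of the group $\gl(n,K)$ where $K$ is a local field. In \emph{Lie groups and their representations}. Halsted, 1975.
\bibitem{JR} H.~Jacquet and S.~Rallis. Uniqueness of linear periods. \emph{Compositio Math.} 102, 1996.
\bibitem{KMSII} R.~Kurinczuk, N.~Matringe and V.~S\'echerre. Cuspidal $\ell$-modular representations of $\gl_n(F)$ distinguished by a Galois involution, II. arXiv:2604.01931.
\bibitem{KMS} R.~Kurinczuk, N.~Matringe and V.~S\'echerre. Godement--Jacquet gamma factors of distinguished representations of $\gl_n(\mathbb F_q)$. arXiv:2604.01731.
\bibitem{LLX} Y.~Li, H.~Lu and J.~Xiao. Uniqueness of twisted linear periods. arXiv:2610.26983.
\bibitem{Lus} G.~Lusztig. Quivers, perverse sheaves, and quantized enveloping algebras. \emph{J. Amer. Math. Soc.} 4, 1991.
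\bibitem{MS} A.~M\'inguez and V.~S\'echerre. Repr\'esentations lisses modulo $\ell$ de $\gl_m(D)$. \emph{Duke Math. J.} 163, 2014.
\bibitem{Ral} S.~Rallis. On the Howe duality conjecture. \emph{Compositio Math.} 51, 1984.
\bibitem{Rin} C.~M.~Ringel. \emph{Tame algebras and integral quadratic forms}. Lecture Notes in Math. 1099. Springer, 1984.
\bibitem{Sec} V.~S\'echerre. Supercuspidal representations of $\gl_n(F)$ distinguished by a Galois involution. \emph{Algebra Number Theory} 13, 2019.
\bibitem{SV} V.~S\'echerre and C.~G.~Venketasubramanian. Modular representations of $\gl(n)$ distinguished by $\gl(n-1)$ over a $p$-adic field. \emph{Int. Math. Res. Not.}, 2017. arXiv:1507.05418.
\bibitem{TZ} O.~Taussky and H.~Zassenhaus. On the similarity transformation between a matrix and its transpose. \emph{Pacific J. Math.} 9, 1959.
\bibitem{Tri} J.~Trias. The $\ell$-modular local theta correspondence. arXiv:2507.11421.
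\bibitem{VGK} \emph{Vector-valued Gelfand--Kazhdan criterion and its applications}. arXiv:2612.30262.
\bibitem{Vig} M.-F.~Vign\'eras. \emph{Repr\'esentations $l$-modulaires d'un groupe r\'eductif $p$-adique avec $l\neq p$}. Progress in Math. 137. Birkh\"auser, 1996.
\end{thebibliography}
\end{document}
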